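\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rema}[equation]{Remark}
\newtheorem*{conventions}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Ztr}{\mathfrak{Z}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\Bay}{Bay{\i}nd{\i}r}

\title{DGAs with polynomial homology via higher homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

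\begin{document}

\begin{abstract}
\Bay{} and Land showed that $\fp[x]$ is the homology of infinitely many $\Z$-DGAs when $|x|>0$ is even, and that all DGAs with this homology are formal as ring spectra when $|x|\geq 2p-2$. We give a short proof of these results, together with their formality criteria and their uniqueness theorem, based on the equation $dY+Y^2=pt$.

Adding one monomial to the right hand side produces the infinitely many DGAs. Differentiating in $t$ shows that the Hopkins--Mahowald theorem applies, and explains the bound $2p-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns differential graded algebras over $\Z$ (DGAs) whose homology is a polynomial ring $\Z/m[x_r]$ on a class of degree $r>0$. Our aim is a short proof of the main results of \Bay{} and Land on these objects, namely Theorems A--D of \cite{BL}.

DGAs can be compared up to quasi-isomorphism or, more coarsely, up to equivalence of the underlying ring spectra. A DGA is \emph{formal}, respectively \emph{topologically formal}, if it is equivalent in the first, respectively second, sense to its homology ring with zero differential.

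\subsection{Previous results}
Dugger and Shipley \cite{DS} discovered that the two equivalence relations differ, and classified DGAs whose homology is exterior over $\fp$ on a class of positive degree. Dwyer, Greenlees, and Iyengar \cite{DGI} treated an exterior class of degree $-1$. They also showed that the problem in degrees below $-1$ is Koszul dual to the problem for $\fp[x_r]$ with $r>0$. Non-formal DGAs with such homology appear in \cite{Bay} for $r=2p-2$ and in \cite{DFP} for $r=2$. The general results are those of \cite{BL}, where they are applied to DG-enhancements and to algebraic $K$-theory.

\subsection{Classification results}
We now state the four theorems of \cite{BL}, including their versions for truncated polynomial rings. Throughout, $p$ is a prime, $m>1$ and $n>0$ are integers, and $1\leq k\leq\infty$. The case $k=\infty$ is that of the polynomial ring itself.

\begin{introthm}[Formality]\label{ThmA}
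Let $A$ be a DGA with homology $\Z/m[x_{2n}]/x_{2n}^k$.
\begin{enumerate}
\item $A$ is formal as soon as it receives a map of DGAs from $\Z/m$.
\item For $m=p$, the following are equivalent, and they hold when $n\geq p-1$:
\begin{enumerate}
\item $A$ is topologically formal;
\item $A$ receives a map of ring spectra from $\fp$;
\item $\tau_{\leq 2p-4}A$ is topologically formal.
\end{enumerate}
\end{enumerate}
\end{introthm}

\begin{introthm}[Topological formality]\label{ThmB}
For $r\geq 2p-2$ of either parity, all DGAs with homology $\fp[x_r]/x_r^k$ are topologically formal.
\end{introthm}

The other two theorems involve specific DGAs. For a homology class $a$ of $A$, let $A\mmod a$ be the homotopy pushout of $\Z\leftarrow\Z[X]\to A$, where the free generator $X$ goes to $0$ and to $a$. Following \cite{BL}, put
\[S_2^m=\Z\mmod m,\qquad S_{2n+2}^m=S_{2n}^m\mmod x_{2n}.\]
We will reprove that $S^m_{2n}$ has homology $\Z/m[x_{2n}]$, and that it admits a $\Z[X_{2n}]$-algebra structure in which $X_{2n}$ acts as a polynomial generator. For $l\geq1$ and any such structure on $S^m_{2nl}$, base change along $X_{2nl}\mapsto X_{2n}^l$ defines the \emph{root adjunction}
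\[S_{2nl}^m[\sqrt[l]{x_{2nl}}]=S_{2nl}^m\otimes_{\Z[X_{2nl}]}\Z[X_{2n}].\]

\begin{introthm}[Existence]\label{ThmC}
The DGAs $S_{2nl}^m[\sqrt[l]{x_{2nl}}]$, $l\geq 1$, have homology $\Z/m[x_{2n}]$.
\begin{enumerate}
\item Different values of $l$ give different quasi-isomorphism classes. Thus $\Z/m[x_{2n}]$ is realized by infinitely many such classes.
\item For $m=p$, the $l$-th of them is topologically formal if and only if $nl\geq p-1$.
\end{enumerate}
\end{introthm}

\begin{introthm}[Uniqueness]\label{ThmD}
Let $A$ be a DGA with homology $\Z/m[x_{2n}]/x_{2n}^k$, where $k\geq2$. Then $A\simeq\tau_{\leq 2n(k-1)}S_{2n}^m$ if and only if $\tau_{\leq 2n}A\simeq\tau_{\leq 2n}S_{2n}^m$. For $m=p$, this happens exactly when $\tau_{\leq 2n}A$ is not formal.
\end{introthm}

\subsection{Proof ingredients}
We describe a map $S_{2N}^m\to A$ as a solution $Y=y_1t+\dots+y_Nt^N$, with $y_i\in A_{2i-1}$, of
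\[dY+Y^2\equiv mt\pmod{t^{N+1}}.\]
The homology of $S_{2N}^m$ is then found by sorting words in the $y_i$ according to their first two letters. The theorems come from three operations on this equation.

\emph{Deforming.} The equation $dY+Y^2=mt+x^lt^{nl+1}$, with $x$ central of degree $2n$, is a presentation of a root adjunction (\S\ref{sec:roots}).

\emph{Twisting.} Two solutions $Y,Z$ give a differential $X\mapsto dX+YX\mp XZ$, whose cycles can be built one power of $t$ at a time. A cycle with constant term $1$ tells the root adjunctions apart (\S\ref{sec:detect}). A cycle whose constant term is the polynomial generator gives formality (\S\ref{sec:formality}).

\emph{Differentiating.} For $m=p$ and $N=p-1$, the first error term of the equation is a multiple of $t^p$, so its derivative is divisible by $p$. This gives an explicit nullhomotopy of $p$ in the Hochschild cochains of $S^p_{2p-2}$ (\S\ref{sec:center}).

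We keep several ideas from \cite{BL}: to study a DGA through the maps it receives from the $S^m_{2N}$, to prove formality by making the generator commute with such a map, and to apply the Hopkins--Mahowald theorem to the center of $S^p_{2p-2}$. To carry these out, \cite[\S\S2--3]{BL} uses the Pontryagin ring of $\Omega\mathbb{CP}^n$, Postnikov towers of centralizers, an extension theorem for $\bE_2$-maps from \cite{ABM}, B\"okstedt's calculation of $\mathrm{THH}(\fp)$, the classification and the topological equivalences of \cite{DS}, and a comparison of algebraic with topological Hochschild cohomology. An alternative for one step, in \cite[\S7.1]{BL}, goes through Tate spectra and a motivic pullback square. None of this is needed here. Section~\ref{sec:algebra} consists of computations with chain complexes, and Section~\ref{sec:top} adds three classical facts, all of which are also used in \cite{BL}.

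The algebra has earlier sources as well. In an endomorphism DGA, our equation defines the systems of higher homotopies of Shamash and Eisenbud \cite{Sha,Eis}; see \cite{Bur} for their $A_\infty$ interpretation. Lazarev \cite[\S\S5--7]{Laz} encodes $A_\infty$-structures on two-cell complexes by a power series and computes their Hochschild cohomology from its derivative. Our first and third operations adapt these ideas. The model of $S_2^p$ appears in \cite[\S2]{DFP}, and the bimodule in \S\ref{sec:formality} is the standard small resolution for a tensor algebra, compare \cite[\S3.1]{Lod}. What we need of this material is proved below.

\begin{conventions}\leavevmode
\begin{enumerate}
\item DGAs are unital and homologically graded, and we use the Koszul sign rule. A DGA is \emph{even} if its odd homology vanishes.
\item A \emph{homomorphism} of DGAs is strict, while a \emph{map} is a morphism in the $\infty$-category obtained by inverting quasi-isomorphisms. In the usual model structure \cite{SS}, all DGAs are fibrant, and freely adjoining a generator whose boundary is a given cycle is a cofibration. So every map out of a DGA built from $\Z$ in this way is represented by a homomorphism.
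\item Our DGAs have no negative homology. Passing to connective covers, we take them to vanish in negative degrees. Then $\tau_{\leq j}A=A/(A_{>j}+dA_{j+1})$, and $\tau_{\leq\infty}A=A$.
\item Angle brackets denote freely adjoined noncommuting variables. We write $A[x]=A\otimes\Z[x]$, where $\Z[x]$ is the free DGA on a cycle $x$ of either parity.
\item Ring spectrum means $\bE_1$-ring spectrum. We identify DGAs with $\bE_1$-$\Z$-algebras, compatibly with derived tensor products \cite{Shi}, \cite[\S7.1]{HA}. The forgetful functor to ring spectra has the left adjoint $\Z\otimes_\sph-$, where $\sph$ is the sphere spectrum.
\item For $N=\infty$, a congruence modulo $t^{N+1}$ is an equality, and an index $i\leq N$ takes finite values only.
\end{enumerate}
\end{conventions}

\section{DGAs with polynomial homology up to quasi-isomorphism}\label{sec:algebra}

We first write down the DGAs $S^m_{2n}$ (\S\ref{sec:S}) and an invariant defined by them (\S\ref{sec:detect}). This is already enough for Theorem~\ref{ThmC}~(1) (\S\ref{sec:roots}). We then prove Theorem~\ref{ThmA}~(1) (\S\ref{sec:formality}) and Theorem~\ref{ThmD} (\S\ref{sec:unique}). The integer $m$ is fixed and mostly omitted from the notation.

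\subsection{Models for the DGAs $S_{2n}^m$}\label{sec:S}
For a DGA $A$, let $A[[t]]$ be the DGA of power series in a central cycle $t$ of degree $-2$. Its elements of degree $r$ are the series $\sum_{i\geq0}a_it^i$ with $a_i\in A_{r+2i}$. For $Y$ of degree $-1$, put $F(Y)=dY+Y^2$.

\begin{defi}
Let $1\leq N\leq\infty$. An \emph{$N$-system} in $A$ is a series $Y=\sum_{i=1}^Ny_it^i$ of degree $-1$ with $F(Y)\equiv mt\pmod{t^{N+1}}$.
\end{defi}

Writing $\omega_i=y_1y_i+y_2y_{i-1}+\dots+y_iy_1\in A_{2i}$, the condition reads
\[dy_1=m,\qquad dy_{i+1}=-\omega_i\quad(1\leq i<N).\]
For finite $N$, we call $\omega(Y)=\omega_N$ the \emph{obstruction} of $Y$. It satisfies
\begin{equation}\label{eq:F}
F(Y)\equiv mt+\omega(Y)\,t^{N+1}\pmod{t^{N+2}}.
\end{equation}

\begin{lemm}\label{lem:obstruction}
Let $N$ be finite. The obstruction of an $N$-system $Y$ is a cycle, and it is a boundary exactly when $Y$ extends to an $(N+1)$-system. In particular, $A$ has an $N$-system if $m=0$ in $H_0A$ and $H_{2i}A=0$ for $0<i<N$.
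\end{lemm}
\begin{proof}
The Leibniz rule gives $dF(Y)=F(Y)Y-YF(Y)$. This vanishes modulo $t^{N+2}$ by \eqref{eq:F}, because $t$ divides $Y$. Hence $d\omega(Y)=0$. An extension of $Y$ is an element $y_{N+1}$ with $dy_{N+1}=-\omega(Y)$, and the last claim follows by induction.
\end{proof}

\begin{cons}
Let $S_2=\Z\langle y_1\rangle$ with $dy_1=m$. Inductively, let $S_{2N+2}=S_{2N}\langle y_{N+1}\rangle$ with $dy_{N+1}=-\omega_N$, and let $S_\infty$ be the union. For $1\leq N\leq\infty$, the DGA $S_{2N}$ is cofibrant, and homomorphisms $S_{2N}\to A$ are the same as $N$-systems in $A$.
\end{cons}

\begin{prop}\label{prop:homology}
For finite $N$, we have $H_*S_{2N}=\Z/m[x_{2N}]$ with $x_{2N}=[\omega_N]$. The homomorphism $S_\infty\to\Z/m$ sending each $y_i$ to zero is a quasi-isomorphism.
\end{prop}
\begin{proof}
The words in the $y_i$ form a basis of $S=S_{2N}$. Let $K$ be the span of $1$ and $y_1$, and let $U$ be the span of the words beginning with some $y_i$, $i\geq2$. The remaining words are the $y_1y_iw$, where $1\leq i\leq N$ and $w$ is any word, possibly empty. Modulo $U$, we have
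\[-d(y_{i+1}w)\equiv y_1y_iw\quad(1\leq i<N),\qquad \omega_Nw\equiv y_1y_Nw.\]
We may therefore replace the remaining words by these left hand sides and still have a basis. Thus $d$ is injective on $U$, left multiplication by $\omega_N$ is injective on $S$, and
\[S=K\oplus(U\oplus dU)\oplus\omega_NS,\]
where the last summand is absent for $N=\infty$. All three summands are subcomplexes. The first has homology $\Z/m$ in degree $0$, the second is acyclic, and the third is a shift of $S$. Both claims follow.
\end{proof}

\begin{rema}
These DGAs are the $S^m_{2N}$ of the introduction. Indeed, for $A$ cofibrant, one computes $A\mmod a$ by replacing $\Z[X]\to\Z$ with the cofibration $\Z[X]\to\Z\langle X,y\rangle$, $dy=\pm X$. So $S_2=\Z\mmod m$ and $S_{2N+2}=S_{2N}\mmod x_{2N}$.

The choice of generator does not matter. For an integer $u$ prime to $m$, the homomorphism $S_{2N}\mmod ux_{2N}\to S_{2N+2}$, $y\mapsto uy_{N+1}$, becomes an isomorphism after inverting $u$. It is thus a quasi-isomorphism, since $m$ kills the homology of both sides.
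\end{rema}

\subsection{Detecting non-formality by the height}\label{sec:detect}

\begin{defi}
Let $A$ be a DGA with $m=0$ in $H_0A$. Its \emph{height} $h(A)$ is the supremum of the $N$ for which $A$ has an $N$-system.
\end{defi}

Having an $N$-system is equivalent to receiving a map from $S_{2N}$, so the height is a quasi-isomorphism invariant. It is infinite if $A$ is formal, since $Y=0$ is an $\infty$-system in $H_*A$. By Proposition~\ref{prop:homology}, having an $\infty$-system is equivalent to receiving a map from $\Z/m$.

\begin{lemm}\label{lem:truncation}
For $1\leq N<\infty$, we have $h(A)\geq N$ if and only if there is a map of DGAs $\Z/m\to\tau_{\leq 2N-2}A$.
\end{lemm}
\begin{proof}
The coefficient of $t^i$ in $F(Y)$ has degree $2i-2$. So the image in $\tau_{\leq 2N-2}A$ of an $N$-system is an $\infty$-system. For the converse we may assume $N\geq2$. The projection $A\to\tau_{\leq 2N-2}A$ is bijective in degrees below $2N-2$ and on $H_{2N-2}$. Hence the first $N-1$ coefficients of an $\infty$-system in the target form an $(N-1)$-system in $A$ whose obstruction is a boundary.
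\end{proof}

Given $N$-systems $Y$ and $Z$ in $A$, define an operator $D$ on $A[[t]]$ by
\[DX=dX+YX-(-1)^{|X|}XZ.\]
When only one system is given, we take $Z=Y$. On expanding $D^2X$, the terms $Y\,dX$, $dX\,Z$ and $YXZ$ cancel in pairs, leaving
\begin{equation}\label{eq:D2}
D^2X=F(Y)X-XF(Z).
\end{equation}
In particular, $D^2\equiv0\pmod{t^{N+1}}$.

\begin{lemm}\label{lem:lift}
Let $Y$ and $Z$ be $N$-systems in $A$, where $1\leq N\leq\infty$.
\begin{enumerate}
\item If $DX\equiv ct^i\pmod{t^{i+1}}$ with $c\in A$ and $1\leq i\leq N$, then $c$ is a cycle.
\item Suppose that $H_{r+2i-1}A=0$ for $1\leq i\leq N$. Then every cycle $a\in A_r$ is the constant term of a series $X$ of degree $r$ with $DX\equiv0\pmod{t^{N+1}}$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1), note that $dc$ is the coefficient of $t^i$ in $D^2X$. For (2), start with $X=a$. If $DX\equiv ct^i\pmod{t^{i+1}}$ with $1\leq i\leq N$, then $c$ is a cycle of degree $r+2i-1$, so $c=db$. Replacing $X$ by $X-bt^i$ makes $DX$ divisible by $t^{i+1}$, and we continue.
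\end{proof}

\begin{coro}\label{cor:independent}
Let $A$ be even and $N$ finite. The class $[\omega(Y)]\in H_{2N}A$ is the same for all $N$-systems $Y$ in $A$. If it is non-zero, then $h(A)=N$.
\end{coro}
\begin{proof}
For $N$-systems $Y$ and $Z$, Lemma~\ref{lem:lift} gives a series $X$ with constant term $1$ and $DX\equiv ct^{N+1}\pmod{t^{N+2}}$ for some $c$. By \eqref{eq:F}, the coefficient of $t^{N+1}$ in \eqref{eq:D2} is the equation $dc=\omega(Y)-\omega(Z)$. If the common class is non-zero, then no $N$-system extends.
\end{proof}

\subsection{Root adjunctions by generators and relations}\label{sec:roots}

\begin{cons}\label{cons:R}
Let $|x|=2n$ and $l\geq1$. Let $R_{n,l}$ be the free associative algebra over $\Z[x]$ on generators $y_i$ of degree $2i-1$, for $i\geq1$; thus $x$ is central. With $Y=\sum_{i\geq1} y_it^i$, define a $\Z[x]$-linear derivation $d$ by
\[dY+Y^2=mt+x^lt^{nl+1}.\]
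The right hand side is a central cycle. So $dY$ commutes with $Y$, and $d^2Y=Y\,dY-dY\,Y=0$. Hence $R_{n,l}$ is a DGA over $\Z[x]$.
\end{cons}

\begin{prop}\label{prop:R}
The DGA $R_{n,l}$ has homology $\Z/m[x]$ and height $nl$. The inclusion $S_{2n}\to R_{n,1}$ is a quasi-isomorphism carrying $x_{2n}$ to $x$.
\end{prop}
\begin{proof}
Multiplication by $x$ is injective on $R_{n,l}$, with cokernel $S_\infty\simeq\Z/m$. By the long exact sequence, $H_0R_{n,l}=\Z/m$ and $x\colon H_{j-2n}R_{n,l}\to H_jR_{n,l}$ is bijective for $j>0$. This gives the homology. The elements $y_1,\dots,y_{nl}$ form an $nl$-system with obstruction $\omega_{nl}=x^l-dy_{nl+1}$. The other claims now follow from Corollary~\ref{cor:independent} and Proposition~\ref{prop:homology}.
\end{proof}

This already exhibits infinitely many DGAs with homology $\Z/m[x_{2n}]$. It also equips $S_{2n}$ with the $\Z[X_{2n}]$-algebra structure promised in the introduction. For these structures, the root adjunction $S_{2nl}[\sqrt[l]{x_{2nl}}]$ is $R_{n,l}$. Any other choice is handled in the same way.

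\begin{proof}[Proof of Theorem~\ref{ThmC} (1)]
Let $B=S_{2nl}[\sqrt[l]{x_{2nl}}]$. The ring $\Z[X_{2n}]$ is a free $\Z[X_{2nl}]$-module on $1,X_{2n},\dots,X_{2n}^{l-1}$. So $H_*B=\Z/m[x_{2n}]$, and the map $S_{2nl}\to B$ carries $[\omega_{nl}]$ to a generator of $H_{2nl}B$. Corollary~\ref{cor:independent} gives
\begin{equation}\label{eq:height}
h\big(S_{2nl}[\sqrt[l]{x_{2nl}}]\big)=nl,
\end{equation}
and so the quasi-isomorphism class of $B$ determines $l$.
\end{proof}

\begin{rema}
Replace $x^l$ by $cx^l$ in Construction~\ref{cons:R}, where the integer $c$ is neither zero nor a unit modulo $m$. The result again has homology $\Z/m[x]$ and height $nl$, but its obstruction class $cx^l$ does not generate $H_{2nl}$. By Corollary~\ref{cor:independent}, it is neither formal nor quasi-isomorphic to a root adjunction. For $m=p^s$ with $s\geq2$, this gives a negative answer to the question posed in \cite[\S1.2]{BL}.
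\end{rema}

\subsection{A criterion for formality}\label{sec:formality}
Fix $1\leq N\leq\infty$ and $r\geq0$. Write $S=S_{2N}$ and let $Y$ be its universal $N$-system. We show that the series of Lemma~\ref{lem:lift}~(2), with $Z=Y$, define maps out of $S[x]$, where $|x|=r$.

\begin{cons}\label{cons:T}
Let $T_r=S\langle e_i\mid 0\leq i\leq N\rangle$ with $|e_i|=r+2i$, and put $E=\sum_i e_it^i$. The differential is defined by $DE\equiv0\pmod{t^{N+1}}$, that is,
\[de_i=-\sum_{j=1}^i\big(y_je_{i-j}-(-1)^re_{i-j}y_j\big).\]
Inductively, the right hand side is a cycle by Lemma~\ref{lem:lift}~(1), so $T_r$ is a DGA. It is the tensor algebra over $S$ of the semifree DG bimodule $M_r=\bigoplus_iSe_iS$. Since $Dx=0$ over $S[x]$, there is a homomorphism
\[\epsilon\colon T_r\to S[x]\]
under $S$ with $\epsilon(e_0)=x$ and $\epsilon(e_i)=0$ for $i>0$.
\end{cons}

\begin{lemm}\label{lem:resolution}
Both $\epsilon\colon M_r\to Sx$ and $\epsilon\colon T_r\to S[x]$ are quasi-isomorphisms.
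\end{lemm}
\begin{proof}
The kernel of the surjection $M_r\to Sx$ is $V\oplus I$, where $V=\bigoplus_{i\geq1}Se_iS$ and $I=\ker(Se_0S\to Sx)$. The words obtained by inserting $e_0$ into a fixed word $w$ of $S$ all map to $\pm wx$. So the signed differences of adjacent insertions,
\[u\big(y_ie_0-(-1)^re_0y_i\big)v\qquad(u,v\text{ words},\ 1\leq i\leq N),\]
form a basis of $I$. The displayed element is congruent to $\pm d(ue_iv)$ modulo $V$. Hence $d$ is injective on $V$ and the kernel equals $V\oplus dV$, which is acyclic.

As $S$ is a non-negatively graded complex of free abelian groups, $M_r$ is also semifree as a left $S$-module. So $-\otimes_SM_r$ preserves quasi-isomorphisms. By induction on $j$, both arrows in
\[M_r^{\otimes_Sj}\otimes_SM_r\to Sx^j\otimes_SM_r\to Sx^{j+1}\]
are quasi-isomorphisms, the second being a shift of $M_r\to Sx$. Summing over all tensor powers gives the claim for $T_r$.
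\end{proof}

\begin{prop}\label{prop:extend}
Suppose that $A$ has an $N$-system and that $H_{r+2i-1}A=0$ for $1\leq i\leq N$. Then for every class $a\in H_rA$, there is a map of DGAs $S_{2N}[x]\to A$ carrying $x$ to $a$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:lift}~(2) to a cycle representing $a$. The resulting series $X$ extends the homomorphism $S\to A$ to $T_r$ by $E\mapsto X\bmod t^{N+1}$. Now use Lemma~\ref{lem:resolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA} (1)]
The DGA $A$ is even and has an $\infty$-system. Proposition~\ref{prop:extend} gives a map $\Z/m[x]\simeq S_\infty[x]\to A$ carrying $x$ to $x_{2n}$. Applying $\tau_{\leq 2n(k-1)}$, we obtain an equivalence $\Z/m[x]/x^k\simeq A$.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
By Lemma~\ref{lem:obstruction}, $A$ has an $n$-system $Y$. Consider the condition
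\begin{equation}\label{eq:generates}
[\omega(Y)]\text{ generates }H_{2n}A.
\end{equation}
If it holds, then $S_{2n}\to A$ is a homology isomorphism in degrees up to $2n(k-1)$. Hence $A\simeq\tau_{\leq 2n(k-1)}S_{2n}$, which in turn implies $\tau_{\leq 2n}A\simeq\tau_{\leq 2n}S_{2n}$. Conversely, the latter equivalence gives an $n$-system in $\tau_{\leq 2n}A$ whose obstruction generates $H_{2n}$. Comparing it with the image of $Y$ by Corollary~\ref{cor:independent}, we recover \eqref{eq:generates}.

Now let $m=p$. If \eqref{eq:generates} holds, then $\tau_{\leq 2n}A$ has height $n$ and is not formal. If it fails, then $[\omega(Y)]=0$, so $h(A)\geq n+1$. Lemma~\ref{lem:truncation} gives a map $\fp\to\tau_{\leq 2n}A$, and $\tau_{\leq 2n}A$ is formal by Theorem~\ref{ThmA}~(1).
\end{proof}

\section{DGAs with polynomial homology as ring spectra}\label{sec:top}

It remains to prove Theorems~\ref{ThmA}~(2), \ref{ThmB} and \ref{ThmC}~(2). From now on, $m=p$ and $S=S_{2p-2}$. We use the following classical facts.

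\begin{enumerate}
\item[(I)] (Deligne's conjecture; see \cite[\S5.3.1]{HA}.) For a DGA $B$, let $\Ztr(B)$ be the complex of derived endomorphisms of $B$ as a $B$-bimodule. It is an $\bE_2$-$\Z$-algebra whose unit is the identity of $B$, and there is a map of DGAs $\Ztr(B)\to B$.
\item[(II)] (Hopkins--Mahowald; see \cite[Theorem 5.1]{AB}.) An $\bE_2$-ring spectrum with $p=0$ in $\pi_0$ receives a map of $\bE_2$-ring spectra from $\fp$.
\item[(III)] (Serre \cite{Ser}.) The group $\pi_i\sph_{(p)}$ vanishes for $0<i<2p-3$.
\end{enumerate}

\subsection{The center of $S_{2p-2}$}\label{sec:center}

\begin{prop}\label{prop:center}
We have $p=0$ in $H_0\Ztr(S)$. Consequently, there is a map of ring spectra $\fp\to S$.
\end{prop}
\begin{proof}
Take $N=p-1$ and $r=0$ in Lemma~\ref{lem:resolution}. Then $\epsilon\colon M_0\to Sx\cong S$ is a semifree resolution of bimodules. So $\Ztr(S)$ is computed by the complex of graded bimodule homomorphisms $f\colon M_0\to S$, and its unit is represented by $\epsilon$. Such an $f$ is freely determined by $f(E)=\sum_if(e_i)t^i\in S[t]/t^p$. Since $dE\equiv EY-YE$, its boundary takes $E$ to
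\[df(E)-(-1)^{|f|}f(dE)\equiv df(E)+Yf(E)-(-1)^{|f|}f(E)Y\pmod{t^p}.\]
Thus the complex is $(S[t]/t^p,D)$, with unit $1$. We must show that $p$ is a boundary in it.

With $\omega=\omega_{p-1}$, equation \eqref{eq:F} reads
\[dY+Y^2\equiv pt+\omega t^p\pmod{t^{p+1}}.\]
Differentiate with respect to $t$. The derivative $Y'$ has degree $1$, so
\[DY'=dY'+YY'+Y'Y\equiv p+p\,\omega t^{p-1}\pmod{t^p}.\]
Since $p\,\omega=d(y_1\omega)$, we conclude that
\[D\big(Y'-y_1\omega\,t^{p-1}\big)\equiv p\pmod{t^p}.\]
Facts (I) and (II) now give maps of ring spectra $\fp\to\Ztr(S)\to S$.
\end{proof}

\subsection{Topological formality}
One statement covers generators of both parities.

\begin{theo}\label{thm:top}
Let $A$ be a DGA with homology $\fp[x_r]/x_r^k$, where $r>0$ is even or $r\geq 2p-2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is topologically formal;
\item[(b)] $A$ receives a map of ring spectra from $\fp$;
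\item[(c)] $\tau_{\leq 2p-4}A$ is topologically formal;
\item[(d)] $h(A)\geq p-1$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (a) implies (b) and (c). Each of these provides a map of ring spectra $\fp\to\tau_{\leq 2p-4}A$, and by adjunction a map of DGAs $\Z\otimes_\sph\fp\to\tau_{\leq 2p-4}A$. By (III), the cofiber of $\sph_{(p)}\to\Z_{(p)}$ has no homotopy below degree $2p-2$. Hence $\tau_{\leq 2p-4}(\Z\otimes_\sph\fp)\simeq\fp$. Truncating, we obtain a map of DGAs $\fp\to\tau_{\leq 2p-4}A$, and (d) follows from Lemma~\ref{lem:truncation}.

Assume (d). For $1\leq i\leq p-1$, the number $r+2i-1$ is odd if $r$ is even, and lies strictly between $r$ and $2r$ if $r\geq2p-2$. In both cases $H_{r+2i-1}A=0$. So Proposition~\ref{prop:extend} gives a map $S[x]\to A$ carrying $x$ to $x_r$.

Let $\sph[x]$ be the free ring spectrum on a class of degree $r$. Then $\Z[x]\simeq\Z\otimes_\sph\sph[x]$, so for any DGA $B$ the ring spectrum underlying $B[x]$ is $B\otimes_\sph\sph[x]$. Proposition~\ref{prop:center} therefore yields a map of ring spectra
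\[\fp[x]\simeq\fp\otimes_\sph\sph[x]\longrightarrow S\otimes_\sph\sph[x]\simeq S[x]\longrightarrow A\]
carrying $x$ to $x_r$. Applying $\tau_{\leq r(k-1)}$ turns it into an equivalence $\fp[x]/x^k\simeq A$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmA} (2), \ref{ThmB} and \ref{ThmC} (2)]
If $r\geq2p-2$, then $H_{2i}A=0$ for $0<i<p-1$, so condition (d) holds by Lemma~\ref{lem:obstruction}. This proves Theorem~\ref{ThmB}. Together with the case $r=2n$ of Theorem~\ref{thm:top}, it proves Theorem~\ref{ThmA}~(2). Finally, Theorem~\ref{ThmC}~(2) follows from \eqref{eq:height} and the equivalence of (a) and (d).
\end{proof}

\end{document}
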